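\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assm}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Optimal Monitoring without a Cap on the Rating Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal sorts performance data into ratings and pays for the information that the ratings carry. Li and Yang (2020) show that optimal ratings are convex in likelihood ratios when their number is capped exogenously. We remove the cap, and we allow any number of agents, any finite action sets, any implementable target and any distribution of likelihood ratios. Every optimal contract gives each data point the rating with the highest affine score in one index per agent. If the monitoring cost is concave and unbounded and marginal utility vanishes at infinity, then optimal contracts exist and all of them have finitely many ratings. Among smooth separable costs, unboundedness is also necessary. With $m$ agents and entropy priced at $\mu$, the number of ratings has exact order $\mu^{-m/2}$ in nondegenerate environments. In the one-agent, two-action model we find the constant: the density of pay grades depends only on the agent's absolute risk aversion.
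\end{abstract}

\section{Introduction}\label{sec_intro}
Firms record far more about their employees than they use in setting pay. What reaches the payroll is usually one of a few grades. \cite{LY} explain this by a model of moral hazard in which the principal chooses how to partition the data and pays for the information content of the result. Their main theorem is that the cells of an optimal partition are convex in likelihood ratios.

In that theorem the number of grades is finite by assumption: partitions may have at most $K$ cells. Li and Yang impose the cap to secure existence, and they report that it is typically slack in their simulations. They treat one agent with two actions, two agents with two actions each, and one agent with finitely many actions. The target is always the most costly action, and for existence the likelihood ratios must be atomless on a compact connected set. This paper removes all of these restrictions and then determines how many grades the principal uses.

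Our first result describes every optimal contract, with or without a cap. The data enter only through one weighted likelihood ratio per agent. Each rating has a score that is affine in these indices, and a data point receives the rating with the highest score. The slopes of the score are the agents' utilities. Under entropy cost its intercept is also explicit.

Our second result is that coarseness need not be assumed. For concave and unbounded monitoring costs, including entropy and the logarithm of the number of ratings, the uncapped problem has a solution and every solution is finite. No condition is placed on the tails, atoms or support of the likelihood ratios. For smooth separable costs this is exact: if the cost is bounded, there is a regular one-agent environment in which every cap binds.

The difficulty is that incentive constraints are bilinear in the partition and in utilities. There is no guarantee that an optimal contract minimizes a Lagrangian. When the target is not the most costly action, there may also be no contract at which all constraints are slack. We therefore work with changes of the contract whose effect on incentives can be cancelled exactly.

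The same changes give quantitative results under entropy cost. Costly monitoring raises the expected wage bill by at most $7m\mu$, whatever the preferences and data. The number of ratings grows like $\mu^{-m/2}$ as $\mu\to0$. In Li and Yang's baseline model, adjacent pay grades near wage $w$ are on average $\sqrt{12\mu/\alpha(w)}$ apart, where $\alpha$ is absolute risk aversion.

\subsection{Related Literature}
The model and the principle of sorting weighted likelihood ratios in the direction of utilities are due to \cite{LY}. Our Theorem \ref{thm_sort} extends their Theorems 1, 3 and 5, and our Theorem \ref{thm_exist} replaces their Theorems 2, 4 and 6. The wage formula is that of \cite{Hol}, and we use utilities as controls as in \cite{GH}. \cite{GS} obtain coarse contracts from a different technology, in which the principal decides when to stop observing a diffusion.

Partitions defined by affine scores are called power diagrams. They solve assignment problems with given cell sizes \citep{AHA} and appear in information design \citep{MS,KMSW}. \cite{Whit} shows that the Blackwell-undominated summaries with a given number of messages are the hierarchical power diagrams, a larger class. These problems have no hidden actions. Once we have found multipliers, we pass to scores by the standard cyclical monotonicity argument \citep[Section 24]{Roc}.

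The entropy case is related to quantization. A score with a logarithmic intercept appears in \cite{CLG}. \cite{GLCB} prove that quantizers minimizing distortion plus a multiple of entropy exist, and are finite or infinite according to the tails of the source. \cite{BS} and \cite{BC} study location problems with concave costs of cell sizes, and the latter find the asymptotic number of cells in a planar case. The high-resolution calculation behind our constant $12$ goes back to \cite{GP}. In this literature the loss function is given. Here it depends on the multipliers, and so on the partition itself.

\bigskip

Section \ref{sec_model} sets out the model and Section \ref{sec_analysis} states the general results. Section \ref{sec_entropy} counts ratings, and Section \ref{sec_conclusion} lists what remains open. All proofs are in Appendix \ref{sec_proofs}.

\section{Model}\label{sec_model}
\subsection{Setup}
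\paragraph{Primitives} There are $m\ge1$ agents, each with finitely many actions. Agent $i$'s payoff is $u_i(w_i)$ minus the cost of his action, where $w_i\ge0$ is his wage. The function $u_i$ is continuous, with $u_i(0)=0$ and $u_i'>0>u_i''$ on $(0,\infty)$. Its inverse $g_i$ is strictly convex and continuously differentiable on $[0,\sup u_i)$, and $g_i'(u_i(w))=1/u_i'(w)$. Write $G(v)=\sum_i g_i(v_i)$.

A risk-neutral principal wants a given action profile, the \emph{target}, to be a Nash equilibrium. Under the target, the data are drawn from an atomless probability space $(\Omega,\Sigma,P)$, and $\E$ denotes expectation under $P$. Let $D_i$ be the set of unilateral deviations of agent $i$, and let $D$ be the disjoint union of these sets. Deviation $a$ induces a law $P_a\ll P$ and saves the deviator an effort cost $c_a\in\R$, which may have either sign. Put
\[
Z_a=1-\frac{dP_a}{dP},\qquad Z=(Z_a)_{a\in D},\qquad c=(c_a)_{a\in D}.
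\]
Thus $Z_a\le1$ and $\E Z_a=0$. The law of $Z$ is otherwise arbitrary and may have atoms. We write $c\gg0$ if every $c_a$ is positive, which is the case studied by Li and Yang.

\paragraph{Incentive contract} Fix $K\in\{2,3,\dots,\infty\}$. A contract consists of a partition of $\Omega$ into $N\le K$ cells $A_n$, called \emph{ratings}, and wages $w_{i,n}\ge0$. Each cell has probability $\pi_n=P(A_n)>0$, and countably many cells are allowed when $K=\infty$. Let $v_n=(u_i(w_{i,n}))_{i=1}^m$, and let $V$ be the random vector equal to $v_n$ on $A_n$.

\paragraph{The principal's problem} Given a monitoring cost $h$ and a price $\mu>0$, the principal minimizes
\[
\E G(V)+\mu\,h(\pi)
\]
subject to
\begin{equation}\tag{IC}\label{IC}
\E[V_iZ_a]\ge c_a\qquad\text{for all $i$ and all $a\in D_i$.}
\end{equation}
We call $\E G(V)$ the \emph{wage bill}. When it is finite, $V$ is integrable and the left side of \eqref{IC} is well defined in $[-\infty,\infty)$. A contract is \emph{feasible} if it has finite cost and satisfies \eqref{IC}. The target is \emph{implementable} if some contract is feasible.

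\subsection{Monitoring Cost}
The function $h$ maps probability vectors with at most $K$ positive entries to $[0,\infty]$, and is finite on vectors with finite support. The first assumption is that of Li and Yang, stated so as to cover $K=\infty$.

\begin{assm}\label{a1}
$h(\pi)$ depends only on the multiset of positive entries of $\pi$. If $h(\pi)<\infty$, replacing two positive entries by their sum strictly lowers $h$.
\end{assm}

The characterization needs nothing more. For existence we add the following.

\begin{assm}\label{a2}
(a) $h$ is lower semicontinuous in the $\ell^1$ norm. (b) $u_i'(w)\to0$ as $w\to\infty$, for every $i$.
\end{assm}

The last assumption takes the place of the cap.

\begin{assm}\label{a3}
$h$ is concave, and it is unbounded on the vectors with finite support.
\end{assm}

Entropy $-\sum_n\pi_n\log\pi_n$ has all these properties; logarithms are natural throughout. So do the R\'enyi entropies of order between $0$ and $1$. So does any strictly increasing unbounded function of $N$, since mixing two probability vectors can only enlarge the support.

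\section{Analysis}\label{sec_analysis}
\subsection{Preview}
\begin{example}\label{ex_preview}
Take one agent with $u(w)=\sqrt w$, entropy cost and no cap. Consider two ratings $j$ and $k$ with positive wages. Move a small random sample of $A_j$ to rating $k$, and adjust $v_j$ so that the average utility on the old cell $A_j$ stays the same. The agent's expected utility at every data point is unchanged, and so are his incentives.

Per unit of mass moved, the wage bill rises by $(v_j-v_k)^2$ and entropy changes by $\log(\pi_j/\pi_k)$. At an optimum, therefore,
\[
(v_j-v_k)^2\ge\mu\,|\log(\pi_j/\pi_k)|.
\]
Optimal wages are bounded, because $Z\le 1$ limits how good any news can be. Hence all ratings with positive wages have comparable probabilities, and there are finitely many of them.

In the environment simulated by Li and Yang, there is one deviation, $c=1$, and $Z$ is uniform on $[-1/2,1/2]$. Theorem \ref{thm_exact} below gives $N\sim\sqrt{24/\mu}$ as $\mu\to0$.
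\end{example}

\subsection{Main Results}
Given $\lambda\in\R_+^D$, define the indices and their cell averages by
\[
Y_i=\sum_{a\in D_i}\lambda_aZ_a,\qquad Y=(Y_1,\dots,Y_m),\qquad y_n=\E[Y\mid A_n].
\]

\begin{thm}\label{thm_sort}
Let Assumption \ref{a1} hold and let $K\le\infty$. In any optimal contract, $\inf_nw_{i,n}=0$ for each $i$. Moreover, there are $\lambda\in\R^D_+$, vanishing on the slack constraints, and real numbers $t_n$ with the following properties.
\begin{enumerate}[(i)]
\item For every $n$ and almost every $\omega\in A_n$,
\[
v_n\cdot Y(\omega)-t_n=\max_k\,\{v_k\cdot Y(\omega)-t_k\}.
\]
\item $(v_j-v_k)\cdot(y_j-y_k)>0$ whenever $j\ne k$.
\item If $c\gg0$, or if the $v_n$ do not all lie in one hyperplane of $\R^m$, then $1/u_i'(w_{i,n})\ge y_{i,n}$, with equality when $w_{i,n}>0$.
\end{enumerate}
Suppose also that $N<\infty$ and $h$ is concave. Let $\gamma$ be a supergradient at $\pi$ of the restriction of $h$ to the simplex on these $N$ ratings. Then one can take
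\begin{equation}\label{eq_intercept}
t_n=\sum_iw_{i,n}+\mu\gamma_n .
\end{equation}
\end{thm}

\begin{thm}\label{thm_exist}
Let Assumptions \ref{a1} and \ref{a2} hold, and let the target be implementable.
\begin{enumerate}[(i)]
\item If $K<\infty$, an optimal contract exists.
\item If $K=\infty$ and Assumption \ref{a3} holds, an optimal contract exists, and every optimal contract has finitely many ratings.
\end{enumerate}
\end{thm}

Among smooth separable concave costs, part (ii) covers exactly those for which its conclusion holds in every environment.

\begin{thm}\label{thm_converse}
Let $h(\pi)=\sum_n\phi(\pi_n)$, where $\phi:[0,1]\to\R_+$ is continuous, strictly concave and differentiable on $(0,1]$, with $\phi(0)=0$. Then Assumptions \ref{a1} and \ref{a2}(a) hold, and Assumption \ref{a3} holds if and only if $\phi'(0+)=\infty$.

If $\phi'(0+)<\infty$, then for every $\mu>0$ there is an environment in which every optimal contract under any finite cap $K$ has exactly $K$ ratings, and no finite contract is optimal for $K=\infty$. It has one agent, two actions, $u(w)=\sqrt w$, and a $Z$ with continuous density and support $[-1/2,1/2]$.
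\end{thm}

Assumption \ref{a2}(b) cannot be dropped either. The next example satisfies the hypotheses of Theorem 2 in the arXiv version of \cite{LY}, so that theorem also needs a condition of this kind.

\begin{example}
Take one agent and one deviation, with $u(w)=w+1-e^{-w}$, $c=1$, and $Z$ uniform on $[-1/2,1/2]$. Let $K=2$ and let $h$ be entropy. An optimal contract would pay zero on one cell, and utility $v$ on a cell of some probability $p\in(0,1)$. The mean of $Z$ on the latter is at most $(1-p)/2$, so $pv\ge2/(1-p)$. Since $v-1\le g(v)\le v$, the wage bill is at least $2/(1-p)-p>2$. But rewarding the top $p$-quantile with $pv=2/(1-p)$ has total cost tending to $2$ as $p\to0$. Hence there is no optimal contract.
\end{example}

\subsection{Proof Sketch}
\paragraph{Step one} Any random assignment of ratings can be replaced by a partition with the same probabilities and incentives. We may therefore compare an optimal contract with random ones. The same fact turns a weak limit of partitions back into a partition, which gives existence.

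\paragraph{Step two} We linearize the problem in utilities and assignments together. The obstacle is a second-order error in \eqref{IC}. If utilities move only within their own affine hull, up to scale, this error lies in a fixed subspace. Small departures from the uninformative assignment produce every small incentive vector in that subspace, so they can cancel the error. Convex duality for the linearized problem then gives Theorem \ref{thm_sort}, with no constraint qualification.

\paragraph{Step three} The transfer in Example \ref{ex_preview} is available between any two ratings that leave the same agents unpaid. It bounds the marginal monitoring cost of rare ratings. If there were infinitely many ratings, concavity would turn this into a bound on $h$, contrary to Assumption \ref{a3}.

\subsection{Implications}
\paragraph{Geometry} The points of $\R^m$ at which rating $n$ has the highest score form a convex set, which is a polyhedron if $N<\infty$. Up to ties, $A_n$ is the preimage of this set under $Y$. The dimension of the sorting problem is thus the number of agents, however many deviations they have. By Theorem \ref{thm_sort}(ii), no two scores differ by a constant. So ties have probability zero whenever every nonconstant random variable of the form $\theta\cdot Z$ is atomless. For $m=1$ the cells are intervals of $Y$, ordered by wage, which is Li and Yang's cutoff rule.

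Under entropy cost, \eqref{eq_intercept} says that $\omega$ receives a rating that maximizes
\[
\sum_i\big(Y_i(\omega)\,u_i(w_{i,n})-w_{i,n}\big)+\mu\log\pi_n .
\]

\paragraph{The cap} Under the conditions of Theorem \ref{thm_exist}(ii), the capped and uncapped problems have the same value for all large $K$. Every solution of the former then solves the latter.

\section{Extension: The Size of the Rating Scale}\label{sec_entropy}
\subsection{Setup}
In this section $h$ is entropy, $K=\infty$, the target is implementable, Assumption \ref{a2}(b) holds, and each $u_i''$ is continuous on $(0,\infty)$. Statements about $\mu\to0$ apply to any selection of optimal contracts.

The benchmark is free monitoring. Let $V^0$ minimize $\E G(V)$ over all measurable utility vectors that satisfy \eqref{IC}, and put $W^0=\E G(V^0)$. Appendix \ref{app_entropy} checks that $V^0$ exists and is unique.

\subsection{Analysis}
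\begin{prop}\label{prop_wage}
For every $\mu>0$, the wage bill of any optimal contract lies between $W^0$ and $W^0+7m\mu$.
\end{prop}

\begin{thm}\label{thm_count}
\begin{enumerate}[(i)]
\item If $\bar v_i$ is agent $i$'s highest utility in an optimal contract, then
\[
N\le15^m\prod_{i=1}^m\Big(2+\sqrt{\bar v_i\,g_i'(\bar v_i)/\mu}\Big).
\]
\item If $c\gg0$, or if $V^0$ is not concentrated on a hyperplane, then $N=O(\mu^{-m/2})$ as $\mu\to0$.
\item If the law of $V^0$ has a nonzero absolutely continuous part, then $\mu^{m/2}N$ is bounded away from zero and infinity as $\mu\to0$.
\end{enumerate}
\end{thm}

Part (iii) applies, for instance, when $c\gg0$, each agent has one deviation, and the $Z_a$ are independent and have densities.

\subsection{Application: Pay Grades in the Baseline Model}
Write $\alpha(w)=-u''(w)/u'(w)$.

\begin{thm}\label{thm_exact}
Suppose there is one agent and one deviation, with $c>0$. Suppose $Z$ has a density that is continuous and positive on an open interval and zero elsewhere. Let $\bar w=\esssup g(V^0)$. Then $\bar w<\infty$, and for $0\le w'<w''\le\bar w$,
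\[
\lim_{\mu\to0}\sqrt\mu\;\#\{n:w'\le w_n\le w''\}=\int_{w'}^{w''}\sqrt{\frac{\alpha(w)}{12}}\,dw .
\]
Moreover, $\sqrt\mu\,N\to\int_0^{\bar w}\sqrt{\alpha(w)/12}\,dw$.
\end{thm}

In the limit, the data and the cost of effort determine the range of pay but not the density of grades within it. Grades are evenly spread in the wage under constant absolute risk aversion. They are evenly spread in the square root of the wage under $u(w)=w^\theta$, for any $\theta\in(0,1)$.

\section{Conclusion}\label{sec_conclusion}
Three questions remain. First, Theorems \ref{thm_sort}(iii) and \ref{thm_count}(ii) leave out the case in which some deviation saves no effort and the agents' utilities are affinely dependent. We do not know whether these two statements hold there. Second, Theorem \ref{thm_converse} does not classify bounded costs that are not separable. Third, we use finiteness of the action sets to remove randomization, to bound wages and to obtain multipliers. A continuum of efforts would need other arguments.

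\appendix
\section{Omitted Proofs}\label{sec_proofs}
\subsection{Proofs of Section \ref{sec_analysis}}
A \emph{random assignment} is a finite or countable sequence $q=(q_n)$ of nonnegative measurable functions with $\sum_nq_n=1$. It gives rating $n$ to $\omega$ with probability $q_n(\omega)$. We write $\mathbf e_n$ for the $n$th unit vector.

\subsubsection{Useful Lemmas}
The first lemma is the purification theorem of \cite{DWW} with countably many labels. We include the argument of \cite{Lin}.

\begin{lem}\label{lem_pure}
For every random assignment $q$ there is a partition $(A_n)$ with $P(A_n)=\E q_n$ and $\E[1_{A_n}Z]=\E[q_nZ]$ for all $n$.
\end{lem}
\begin{proof}
Consider the sequences $q'\ge0$ with $\sum_nq'_n\le1$ that have the same moments $\E q_n$ and $\E[q_nZ]$ as $q$. They all sum to one almost surely. They form a convex set, compact in the product of the weak$^*$ topologies of $L^\infty$. Let $q'$ be an extreme point.

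If $q'$ is not $\{0,1\}$-valued, then $q_j',q_k'\ge\epsilon$ on a set of positive probability, for some $j\ne k$ and $\epsilon>0$. Since $P$ is atomless, that set supports a nonzero function $b$ with $|b|\le\epsilon$, $\E b=0$ and $\E[bZ]=0$. The sequences $q'\pm b(\mathbf e_j-\mathbf e_k)$ contradict extremality.
\end{proof}

From now on we use random assignments as competitors without comment.

\begin{lem}\label{lem_bounded}
If $u_i'(w)\to0$ as $w\to\infty$, then $\sup_nw_{i,n}<\infty$ in any optimal contract.
\end{lem}
\begin{proof}
Let $z_n=\E[(Z_a)_{a\in D_i}\mid A_n]$. Since $\sum_n\pi_nz_n=0$, a linear functional that is nonnegative on all the $z_n$ vanishes on all of them. The convex cone generated by the $z_n$ therefore equals their linear span. It is thus generated by finitely many of them, say those with $n\in F$.

The bound of \cite{Hof} states that for each matrix $M$ there is a constant $C$ such that any solvable system $Mx\ge b$ has a solution with $\|x\|_1\le C\|b_+\|_\infty$. All coordinates of $z_j$ are at most one. Hence for each $j$ there is $x\in\R_+^F$ with $\sum_{n\in F}x_nz_n\ge z_j$ and $\|x\|_1\le C$, where $C$ does not depend on $j$.

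If $v_{i,j}>0$, lower $v_{i,j}$ by $\epsilon/\pi_j$ and raise $v_{i,n}$ by $\epsilon x_n/\pi_n$ for $n\in F$. This is feasible for small $\epsilon>0$. Optimality gives $g_i'(v_{i,j})\le C\sum_{n\in F}g_i'(v_{i,n})$. So $1/u_i'(w_{i,j})$ is bounded in $j$.
\end{proof}

Define $B(v',v)=G(v')-G(v)-\nabla G(v)\cdot(v'-v)$.

\begin{lem}\label{lem_transfer}
Suppose ratings $j\ne k$ of a feasible contract pay zero to the same set of agents. For small $\epsilon>0$, one can move probability $\epsilon$ from rating $j$ to rating $k$, changing only $v_j$ among the utilities, so that incentives are unchanged and the wage bill rises by $\epsilon B(v_k,v_j)+o(\epsilon)$.
\end{lem}
\begin{proof}
Give each point of $A_j$ rating $k$ with probability $\epsilon/\pi_j$. Replace $v_j$ by $v_j'=(\pi_jv_j-\epsilon v_k)/(\pi_j-\epsilon)$, which is in the domain of $G$ for small $\epsilon$. Expected utilities given $\omega$ are unchanged. The wage bill changes by $(\pi_j-\epsilon)G(v_j')+\epsilon G(v_k)-\pi_jG(v_j)$, whose derivative at $\epsilon=0$ is $B(v_k,v_j)$.
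\end{proof}

Let $\eta_l$ be the value of $h$ at the uniform distribution on $l$ points, with $\eta_0=0$.

\begin{lem}\label{lem_tight}
Under Assumptions \ref{a1} and \ref{a3}, $\eta_l\to\infty$. If $\pi_1\ge\pi_2\ge\cdots$ and $\sum_{n>l}\pi_n>\epsilon>0$, then $h(\pi)\ge\epsilon\,\eta_{\lfloor l\epsilon\rfloor}$.
\end{lem}
\begin{proof}
Averaging over permutations shows that $h\le\eta_l$ on vectors with at most $l$ positive entries. So $\eta_l$ is nondecreasing and unbounded.

For the second claim we may assume $k=\lfloor l\epsilon\rfloor\ge1$. Choose a finite set of labels above $l$ with mass exceeding $\epsilon$, and let $\pi'$ be $\pi$ conditioned on this set. The entries of $\pi'$ are at most $1/(l\epsilon)\le1/k$. Hence $\pi'$ is a mixture of uniform distributions on $k$-element sets. Concavity and $h\ge0$ give $h(\pi)\ge\epsilon h(\pi')\ge\epsilon\eta_k$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_sort}}
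\begin{proof}
Fix an optimal contract. Subtracting a constant from $V_i$ does not affect \eqref{IC}, so $\inf_nw_{i,n}=0$. The $v_n$ are distinct, since otherwise merging two ratings would lower the cost. If $N=1$, take $\lambda=0$. Assume from now on that $N\ge2$.

For $s\in\R^m$ and $\zeta\in\R^D$, let $s\odot\zeta\in\R^D$ have coordinates $s_i\zeta_a$, $a\in D_i$. For a sequence $\delta=(\delta_n)$ in $\R^m$, put
\[
\beta(\delta,q)=\sum_n\delta_n\odot\E[q_nZ].
\]
Let $q_n^*=1_{A_n}$ and $\beta^*=\beta(v,q^*)$, so that $\beta^*\ge c$.

Let $Q$ be the convex set of random assignments on the $N$ ratings such that $\E q_n=\pi_n$ for all $n$, and $\sum_nv_{i,n}\E[q_n|Z_a|]<\infty$ for all $i$ and $a\in D_i$. It contains the constant assignment $\pi$. It contains $q^*$ by \eqref{IC} and $Z_a\le1$. Put $\tau(q)=0$. To obtain \eqref{eq_intercept}, we instead let $Q$ consist of all random assignments on the $N$ ratings and put
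\[
\tau(q)=\sum_n\big(G(v_n)+\mu\gamma_n\big)(\E q_n-\pi_n).
\]
Steps 1 and 2 apply to both choices.

Let $S=\R^m$ if $c\gg0$, and let $S=\operatorname{span}\{v_j-v_k\}_{j,k}$ otherwise. Call $\delta$ \emph{admissible} if $\delta=tv+d$, where $t\in\R$, the sequence $d$ has finite support and values in $S$, and $d_{i,n}\ge0$ whenever $v_{i,n}=0$. Admissible directions form a convex cone. Put $\ell(\delta)=\sum_n\pi_n\nabla G(v_n)\cdot\delta_n$.

\paragraph{Step 1} We claim that for admissible $\delta$ and $q\in Q$,
\begin{equation}\label{eq_linear}
\beta(\delta,q^*)+\beta(v,q)\ge c\quad\Longrightarrow\quad\ell(\delta)+\tau(q)\ge0 .
\end{equation}
Consider utilities $v+\epsilon\delta$ with the assignment $(1-\epsilon)q^*+\epsilon q$. By Lemma \ref{lem_bounded}, for each agent either wages are bounded, or $g_i$ is defined on all of $\R_+$ and has a bounded derivative. So these utilities lie in the domain of $G$ for small $\epsilon>0$, and we may differentiate the wage bill term by term. The total cost exceeds the optimum by at most $\epsilon(\ell(\delta)+\tau(q))+o(\epsilon)$, and it depends on $q$ only through $(\E q_n)$. The incentive vector is
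\begin{equation}\label{eq_incentive}
(1-\epsilon)\beta^*+\epsilon\big[\beta(\delta,q^*)+\beta(v,q)\big]+\epsilon^2\beta(\delta,q-q^*).
\end{equation}
Suppose that $(\delta,q)$ violates \eqref{eq_linear}. If $c\gg0$, replace $\delta$ by $\delta+\rho v$, with $\rho>0$ so small that $\ell+\tau$ stays negative. The bracket in \eqref{eq_incentive} now exceeds $c$ in every coordinate. For small $\epsilon$ we obtain a cheaper feasible contract, a contradiction.

Otherwise, let $L$ be the span of the vectors $(v_j-v_k)\odot\E[bZ]$, where $b$ ranges over bounded functions with mean zero. For any admissible $\delta'$ and $q'\in Q$, the identity $\E Z=0$ gives
\begin{equation}\label{eq_inL}
\beta(\delta',q')=\sum_n(\delta'_n-\delta'_1)\odot\E[(q'_n-\E q'_n)Z]\in L .
\end{equation}
Conversely, for small $|s|$ the assignment $r=\pi+sb(\mathbf e_j-\mathbf e_k)$ belongs to $Q$, has means $\pi$, and satisfies $\beta(v,r)=s(v_j-v_k)\odot\E[bZ]$. Taking mixtures, we find assignments in $Q$ with means $\pi$ whose images under $\beta(v,\cdot)$ are the vertices of a simplex that is a neighborhood of $0$ in $L$. Let $Q_0$ be the convex hull of these assignments.

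Set $\delta'=(\delta+v)/2$ and $q'=(q+r)/2$ with $r\in Q_0$ if this leaves $\ell+\tau$ negative. In general, use a smaller weight: set
\[
\delta'=(1-\rho)\delta+\rho v,\qquad q'=(1-\rho)q+\rho r ,
\]
with $\rho>0$ so small that $\ell(\delta')+\tau(q')<0$. This number does not depend on $r$. For $(\delta',q')$, expression \eqref{eq_incentive} is at least
\[
c+\epsilon\big[\rho\,\beta(v,r)+\epsilon\,\beta(\delta',q'-q^*)\big].
\]
The bracket is an affine function of $r\in Q_0$, with values in $L$ by \eqref{eq_inL}. At $\epsilon=0$ its image is a simplex with $0$ in its interior relative to $L$, and the vertices move by $O(\epsilon)$. So for each small $\epsilon$, some $r$ makes the bracket vanish. This again gives a cheaper feasible contract, and \eqref{eq_linear} follows.

\paragraph{Step 2} We find the multipliers. Define the convex function
\[
\Gamma(x)=\inf\{\ell(\delta)+\tau(q):\ \delta\text{ admissible},\ q\in Q,\ \beta(\delta,q^*)+\beta(v,q)=x\}.
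\]
By Step 1, its infimum over $\{x\ge c\}$ is $\Gamma(\beta^*)=0$.

The set $\{x\ge c\}$ meets the relative interior of the domain of $\Gamma$. If $c\gg0$, this is because the domain contains $2\beta^*$, which exceeds $c$ in every coordinate. Otherwise the domain lies in $L$ and contains $\beta^*+\beta(v,Q_0)$, a neighborhood of $\beta^*$ in $L$. In particular $\Gamma$ is finite at a relative interior point of its domain, and so it is proper.

A convex program with affine constraints, a finite value and a feasible point in the relative interior of the domain has a Kuhn--Tucker vector \citep[Theorem 28.2]{Roc}. Thus there is $\lambda\ge0$ such that
\begin{equation}\label{eq_KT}
\ell(\delta)+\tau(q)\ge\lambda\cdot\big(\beta(\delta,q^*)+\beta(v,q)-c\big)
\end{equation}
for all admissible $\delta$ and $q\in Q$.

Taking $(\delta,q)=(0,q^*)$ gives $\lambda\cdot(\beta^*-c)=0$, so $\lambda$ vanishes on slack constraints. Taking $q=q^*$ and $\delta$ supported on one rating $j$ gives
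\[
(\nabla G(v_j)-y_j)\cdot s\ge0\quad\text{for all $s\in S$ with $s_i\ge0$ whenever $v_{i,j}=0$.}
\]
When $S=\R^m$, this is (iii). In all cases we may take $s=v_k-v_j$. Adding the inequality with $j$ and $k$ exchanged, we obtain (ii):
\[
(v_j-v_k)\cdot(y_j-y_k)\ge(v_j-v_k)\cdot(\nabla G(v_j)-\nabla G(v_k))>0 .
\]

\paragraph{Step 3} We find the intercepts. With $\delta=0$, \eqref{eq_KT} says that $q^*$ maximizes $\sum_n\E[q_n\,v_n\cdot Y]-\tau(q)$ over $Q$. For the second choice of $Q$ this maximization is pointwise in $\omega$. That gives (i) with \eqref{eq_intercept}.

For the first choice, put $\theta_{jk}=\esssup_{A_j}(v_k-v_j)\cdot Y>-\infty$. The sum of the $\theta_{jk}$ along any cycle of ratings is nonpositive. Otherwise we could pass small sets of equal probability around the cycle and raise the maximand. Cycles of length two show that each $\theta_{jk}$ is finite. Let $t_k$ be the supremum of the sums along finite paths from $1$ to $k$. Then $t_k\le-\theta_{k1}$ and $t_k\ge t_j+\theta_{jk}$. The last inequality is (i).
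\end{proof}

\subsubsection{Proof of Theorem \ref{thm_exist}}
\begin{proof}
\textbf{Step 1: existence.} Take a minimizing sequence of contracts, indexed by $s$, with costs at most $C$. Order the ratings by decreasing probability, adding empty cells if needed. Along a subsequence, each $1_{A_n^s}$ converges weakly in $L^2$ to some $q_n$. These functions are uniformly bounded, so also $\E[1_{A^s_n}Z]\to\E[q_nZ]$.

Let $\pi_n=\E q_n$. Then $\sum_n\pi_n=1$. This is clear if $K<\infty$, and it follows from Lemma \ref{lem_tight} if $K=\infty$. Hence $q$ is a random assignment and $\pi^s\to\pi$ in $\ell^1$. If $\pi_n>0$, the wages $w^s_{i,n}$ are bounded in $s$, and we may assume that they converge. By Fatou's lemma and Assumption \ref{a2}(a), the cost of the limit is at most the infimum.

To check \eqref{IC}, put $\chi_i(p)=p\,u_i(C/p)$ and $\chi_i(0)=0$. This function is continuous on $[0,1]$ by Assumption \ref{a2}(b). By Jensen's inequality, $\E[1_AV_i^s]\le\chi_i(P(A))$ for every event $A$. Let $F$ be a finite set of ratings with $\pi_n>0$. Using $Z_a\le1$ on the ratings outside $F$ and letting $s\to\infty$, we get
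\[
c_a\le\sum_{n\in F}v_{i,n}\E[q_nZ_a]+\chi_i\Big(1-\sum_{n\in F}\pi_n\Big),\qquad a\in D_i .
\]
Letting $F$ increase gives \eqref{IC} for the limit. Lemma \ref{lem_pure} yields an optimal contract.

\medskip\noindent\textbf{Step 2: finiteness.} Suppose an optimal contract has infinitely many ratings. By Lemma \ref{lem_bounded}, $B(v_k,v_j)\le C'$ for all $j,k$ and some constant $C'$. There is an infinite set $M$ of ratings that pay zero to the same agents. Fix $k\in M$. Let $\nu$ be the uniform distribution on $l$ other members of $M$, and put
\[
\tilde h(\epsilon)=h\big(\pi+\epsilon(\mathbf e_k-\nu)\big).
\]
This function is concave on $[-\pi_k,\epsilon_0]$ for some $\epsilon_0>0$.

Use Lemma \ref{lem_transfer} to move mass $\epsilon/l$ to $k$ from each of the $l$ ratings. Optimality gives $\mu(\tilde h(0)-\tilde h(\epsilon))\le C'\epsilon+o(\epsilon)$ as $\epsilon\downarrow0$. By concavity,
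\[
\tilde h(-\pi_k)\le h(\pi)+\pi_kC'/\mu .
\]
But $\pi-\pi_k\mathbf e_k+\pi_k\nu$ is a mixture that puts weight $\pi_k$ on $\nu$, so $\tilde h(-\pi_k)\ge\pi_k\eta_l$. Thus $\eta_l$ is bounded in $l$, contrary to Lemma \ref{lem_tight}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_converse}}
\begin{proof}
Strict concavity makes $\phi$ strictly subadditive, which gives Assumption \ref{a1}. Fatou's lemma gives Assumption \ref{a2}(a). The function $h$ is concave, $h\le\phi'(0+)$, and $\eta_l=l\phi(1/l)\to\phi'(0+)$. This proves the first assertions.

Now let $\phi'(0+)<\infty$. The function $\chi(p)=\phi'(0+)-\phi'(p)$ is bounded and increasing, and tends to zero as $p\to0$. Choose a symmetric continuous density for $Z$ on $[-1/2,1/2]$ that is positive in the interior and nonincreasing on $[0,1/2]$. Let it vanish so fast at the endpoints that $\chi(P(Z>t))\le(1/2-t)^2$ for $t$ near $1/2$. Since $1/2-\E[Z\mid Z>t]\ge(1/2-t_+)/2$, there is a constant $M$ with
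\begin{equation}\label{eq_thin}
\chi(P(Z>t))\le M\big(1/2-\E[Z\mid Z>t]\big)^2\qquad\text{for }|t|<1/2 .
\end{equation}
Take $\Omega=[-1/2,1/2]$ with this law and $dP_a=(1-\omega)\,dP$. Choose $c>0$ with $16c^2>\mu M$.

For a finite partition, put $z_n=\E[Z\mid A_n]$ and $T=\sum_n\pi_n(z_n)_+^2\le1/4$. By the Cauchy--Schwarz inequality, the least wage bill satisfying \eqref{IC} is $c^2/T$.

Suppose an optimal contract has $N<K$ ratings. By Theorem \ref{thm_sort}, its top cell $A_N$ has the form $\{Z>t\}$, and $z_N>0$. Make the highest values of $Z$, with total probability $\epsilon$, into a new rating. Then $T$ rises by $\epsilon(1/2-z_N)^2+o(\epsilon)$. So the least wage bill falls by at least $16c^2\epsilon(1/2-z_N)^2+o(\epsilon)$. The monitoring cost rises by $\mu\epsilon\chi(\pi_N)+o(\epsilon)$. By \eqref{eq_thin} the total cost falls, a contradiction.
\end{proof}

\subsection{Proofs of Section \ref{sec_entropy}}\label{app_entropy}
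We first check that $V^0$ exists. A minimizing sequence is uniformly integrable by Assumption \ref{a2}(b). By the Dunford--Pettis and Mazur theorems, some minimizing sequence of convex combinations converges in $L^1$ and almost surely. Apply Fatou's lemma to $G(V)$, taken to be $+\infty$ off its domain, and to $V_i(1-Z_a)$. It shows that the limit is feasible and optimal. Uniqueness follows from strict convexity.

\subsubsection{Proof of Proposition \ref{prop_wage}}
\begin{proof}
Let $R=\E G(V)-W^0\ge0$. Define $J_i(x,x')=g_i(x)+g_i(x')-2g_i((x+x')/2)$. Since $(V+V^0)/2$ satisfies \eqref{IC},
\begin{equation}\label{eq_J}
\sum_i\E J_i(V_i,V_i^0)\le R .
\end{equation}
For $x\le x'$ we have $J_i(x,x')=\int_x^{x'}\min\{s-x,x'-s\}\,dg_i'(s)$. So $J_i$, viewed as a function of the interval, is increasing and superadditive. It tends to infinity as $x'\uparrow\sup u_i$, because $g_i'$ is unbounded and, when $\sup u_i<\infty$, $g_i$ blows up there. We can therefore cut $[0,\sup u_i)$ at grid points $0=x_{i,0}<x_{i,1}<\cdots$ with $J_i(x_{i,l},x_{i,l+1})=\mu$.

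On each grid interval, the gap between $g_i$ and its chord is concave, vanishes at the ends and equals $\mu/2$ at the midpoint. It is thus at most $\mu$. Round each $V_i^0$ at random to an end of its grid interval, preserving the mean given $\omega$. The result $V'$ satisfies \eqref{IC}, and $\E G(V')\le W^0+m\mu$.

Let $X_i$ be the grid index of $V_i'$ minus the index of the largest grid point not exceeding $V_i$. Superadditivity gives $|X_i|\le2+J_i(V_i,V_i^0)/\mu$. Write $H$ for the entropy of a random variable. Gibbs' inequality gives
\[
H(X_i)\le\frac{\E|X_i|}2+\log\sum_{x\in\mathbb Z}e^{-|x|/2}\le\frac52+\frac{\E J_i(V_i,V_i^0)}{2\mu}.
\]
The vector $V'$ is determined by $V$ and the $X_i$. By \eqref{eq_J}, $H(V')\le H(V)+5m/2+R/(2\mu)$. Optimality of $V$ now gives $R\le m\mu+5m\mu/2+R/2$, that is, $R\le7m\mu$.
\end{proof}

Together with \eqref{eq_J}, this shows that $V\to V^0$ in probability as $\mu\to0$.

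\subsubsection{Proof of Theorem \ref{thm_count}}
\begin{proof}
\textbf{Part (i).} If ratings $j$ and $k$ pay zero to the same agents, Lemma \ref{lem_transfer} gives
\begin{equation}\label{eq_ratio}
\mu\log(\pi_k/\pi_j)\le B(v_k,v_j).
\end{equation}
Call an interval $(x,x']\subset(0,\sup u_i)$ \emph{short} if $(x'-x)(g_i'(x')-g_i'(x))\le\mu$. Any such interval, short or not, can be cut into at most
\begin{equation}\label{eq_cover}
1+\sqrt{(x'-x)(g_i'(x')-g_i'(x))/\mu}
\end{equation}
short ones. To see this, cut from the left so that equality holds for all pieces but the last, and apply the Cauchy--Schwarz inequality.

A \emph{box} is a product of $m$ sets, each of which is $\{0\}$ or a short interval. It suffices to show that a box contains at most $15^m$ of the $v_n$. Suppose it contains $l$ of them, with total probability $p$. On a box $B\le m\mu$, so by \eqref{eq_ratio} their probabilities are within a factor $e^m$ of one another. The entropy of the rating conditional on the box is thus at least $\log l-m$.

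Round these $v_n$ at random to the corners of the box, preserving means, and use the corners as new ratings. Incentives are unchanged. The wage bill rises by at most $pm\mu$, and the conditional entropy becomes at most $m\log2$. Optimality gives $\log l-m\le m\log2+m$. Hence $l\le(2e^2)^m<15^m$.

\medskip\noindent\textbf{Part (ii).} Take $Y$ from Theorem \ref{thm_sort}, and let $\Lambda=\max_i\esssup Y_i<\infty$. We claim that, for small $\mu$, Theorem \ref{thm_sort}(iii) applies and
\begin{equation}\label{eq_Lambda}
\Lambda\le C\,\E[V\cdot Y]
\end{equation}
with $C$ independent of $\mu$. If $c\gg0$, this follows from $\Lambda\le\sum_a\lambda_a$ and $\lambda\cdot c=\E[V\cdot Y]$.

Suppose instead that $V^0$ is not concentrated on a hyperplane. Since $V\to V^0$ in probability, there is $\rho>0$ such that $\min_t\E|\theta\cdot V-t|\ge\rho$ for all unit vectors $\theta$ and all small $\mu$. In particular, the $v_n$ do not lie in a hyperplane. By linear programming duality, this minimum is the support function of the set
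\[
\Big\{\sum_n\pi_n\xi_nv_n:\ |\xi_n|\le1,\ \sum_n\pi_n\xi_n=0\Big\}.
\]
So the set contains each $\rho\mathbf e_i$, say with coefficients $\xi^i_n$. The random assignment
\[
q_n=\pi_n\Big(1+\frac1{2m}\sum_i\xi_n^i\,(\sgn Y_i-\E\sgn Y_i)\Big)
\]
has means $\pi$. Theorem \ref{thm_sort}(i) therefore gives
\[
\E[V\cdot Y]\ge\sum_n\E[q_n\,v_n\cdot Y]=\frac{\rho}{2m}\sum_i\E|Y_i| .
\]
By Carath\'eodory's theorem, $Y_i$ is a nonnegative combination of a linearly independent family of the $Z_a$. There are finitely many such families, so the sum of the coefficients is at most a constant times $\E|Y_i|$. That sum is an upper bound for $Y_i$, and \eqref{eq_Lambda} follows.

By Theorem \ref{thm_sort}(iii), $\E[V\cdot Y]=\sum_i\E[V_ig_i'(V_i)]$, and $g_i'(V_i)\le\Lambda$ when $V_i>0$. Split each expectation according to whether the wage exceeds a level $x$. For small $\mu\le1$, Proposition \ref{prop_wage} gives
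\[
\Lambda\le C\sum_i\frac{u_i(x)}{u_i'(x)}+C\Lambda\,(W^0+7m)\max_i\frac{u_i(x)}x .
\]
Fix $x$ so large that the last term is at most $\Lambda/2$. Then $\Lambda$ is bounded as $\mu\to0$, and so are all wages. Now apply part (i).

\medskip\noindent\textbf{Part (iii).} The upper bound follows from part (ii). The law of $V^0$ dominates a measure $\nu$ of some mass $p>0$ that has a bounded density and compact support in the interior of the domain of $G$. By \eqref{eq_J} and Markov's inequality, $\sum_iJ_i(V_i,V_i^0)\le14m\mu/p$ outside an event of probability at most $p/2$.

Each $g_i''$ is bounded away from zero near the support of $\nu$. So when $V^0$ lies in that support and $\mu$ is small, the last inequality implies $|V-V^0|\le C'\sqrt\mu$. Thus $N$ balls of radius $C'\sqrt\mu$ carry $\nu$-mass at least $p/2$. Since $\nu$ has a bounded density, $\mu^{m/2}N$ is bounded away from zero.
\end{proof}

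\subsubsection{Proof of Theorem \ref{thm_exact}}
\begin{proof}
Let $f$ be the density of $Z$, and let $\bar z\le1$ be the top of its support. Put $\Phi(y)=\max_v\{yv-g(v)\}$, with maximizer $\psi(y)=\Phi'(y)$. The function $\psi$ is continuous and vanishes for $y\le g'(0)$. Above that point it is continuously differentiable, with $\psi'=1/g''(\psi)$.

As $\lambda$ runs from $0$ to $\infty$, $\E[Z\psi(\lambda Z)]$ rises continuously from $0$ to $\sup u\cdot\E Z_+$. This limit exceeds $c$ by implementability. Choose $\lambda_0$ at which the expectation equals $c$. Pointwise minimization of $g(v)-\lambda_0Zv$ shows that $V^0=\psi(\lambda_0Z)$. In particular $u(\bar w)=\psi(\lambda_0\bar z)$, so $\bar w<\infty$. Put $I=(g'(0)/\lambda_0,\bar z)$ and $\kappa(z)=\lambda_0^2\psi'(\lambda_0z)$ for $z\in I$.

\paragraph{Step 1} The cells shrink and the multiplier converges.

By Theorem \ref{thm_sort}, the cells are intervals of values of $Z$, the multiplier $\lambda$ is positive, and \eqref{IC} binds. Cell $A$ receives utility $\psi(\lambda z_A)$, where $z_A=\E[Z\mid A]$. As a function of $Z$, $V$ is nondecreasing and converges in probability to the continuous function $V^0$. The convergence is therefore locally uniform on $I$.

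Since $V^0$ is strictly increasing on $I$, the cells that meet a given compact subset of $I$ have lengths tending uniformly to zero. On such cells $g'(V)=\lambda z_A$, so $\lambda\to\lambda_0$.

\paragraph{Step 2} Most cells have a prescribed length.

Fix $z'<z''$ in $I$. Let $\mathcal A$ be the family of cells that meet $[z',z'']$, and let $U$ be their union. For an interval $A\subset U$ of length $|A|$, put
\[
x_A=|A|\sqrt{\kappa(z_A)/(12\mu)} .
\]
We claim that
\begin{equation}\label{eq_regular}
\sum_{A\in\mathcal A}P(A)(x_A-1)^2\to0 .
\end{equation}

Consider any partition $\mathcal B$ of $U$ into intervals, with mesh tending to zero, and pay utility $\psi(\lambda z_A)$ on each $A\in\mathcal B$. Its contributions to the incentive $\E[VZ]$ and to total cost minus $\lambda\E[VZ]$ are, respectively,
\[
\mathcal I(\mathcal B)=\sum_{A\in\mathcal B}P(A)z_A\psi(\lambda z_A),\qquad
\mathcal L(\mathcal B)=-\sum_{A\in\mathcal B}P(A)\big[\Phi(\lambda z_A)+\mu\log P(A)\big].
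\]
The functions $f$ and $\kappa$ are positive and uniformly continuous near $[z',z'']$. Taylor's theorem gives, uniformly in $A$,
\begin{align*}
\E[\Phi(\lambda Z)\mid A]-\Phi(\lambda z_A)&=(1+o(1))\,\kappa(z_A)|A|^2/24=(1+o(1))\,\mu x_A^2/2,\\
\log P(A)&=\log x_A+\E\big[\log\big(f(Z)\sqrt{12\mu/\kappa(Z)}\big)\mid A\big]+o(1),\\
z_A\psi(\lambda z_A)&=\E[Z\psi(\lambda Z)\mid A]+o(|A|).
\end{align*}
Hence there are numbers $\mathcal L_0$ and $\mathcal I_0$, depending on $\mu$ but not on $\mathcal B$, such that
\begin{align*}
\mathcal L(\mathcal B)&=\mathcal L_0+\mu\sum_{A\in\mathcal B}P(A)\big[(1+o(1))x_A^2/2-\log x_A\big]+o(\mu),\\
\mathcal I(\mathcal B)&=\mathcal I_0+o(\sqrt\mu)\sum_{A\in\mathcal B}P(A)x_A .
\end{align*}

Replace $\mathcal A$ by a partition $\mathcal B$ into intervals with equal values of $\int_A\sqrt\kappa$, their number chosen so that $x_A\to1$ uniformly. Put $\sigma=\sum_{A\in\mathcal A}P(A)x_A^2$. The loss of incentives $d=\mathcal I(\mathcal A)-\mathcal I(\mathcal B)$ satisfies $d\to0$ and $d^2=o(\mu)(1+\sigma)$.

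To restore equality in \eqref{IC}, fix a nondegenerate compact subinterval of $I$ disjoint from $[z',z'']$. Let $U'$ be the union of the cells that meet it, and add $d/\E[1_{U'}Z]=O(d)$ to their utilities. On each of these cells, $g(v)-\lambda z_Av$ was stationary at the old utility. So the repair changes total cost minus $\lambda\E[VZ]$ by $O(d^2)$.

Since \eqref{IC} binds before and after, optimality gives $\mathcal L(\mathcal A)\le\mathcal L(\mathcal B)+O(d^2)$. That is,
\[
\sum_{A\in\mathcal A}P(A)\big[x_A^2/2-\log x_A-1/2\big]\le o(1)(1+\sigma).
\]
The bracket is at least $(x_A-1)^2/2$, and $\sigma\le2+2\sum_{A\in\mathcal A}P(A)(x_A-1)^2$. This proves \eqref{eq_regular}.

\paragraph{Step 3} Very small cells do not affect the count.

Call $A\in\mathcal A$ \emph{regular} if $|x_A-1|\le1/2$. By \eqref{eq_regular}, the other cells have total length $o(1)$. If $z_A$ is within $\sqrt\mu$ of a regular cell, the utilities of the two cells differ by $O(\sqrt\mu)$. Then \eqref{eq_ratio} gives $x_A\ge\rho$, for some $\rho\in(0,1)$ independent of $\mu$.

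Cut $U$ into segments with lengths between $\sqrt\mu/2$ and $\sqrt\mu$. A segment that contains a point $z_A$ with $x_A<\rho$ meets no regular cell, so there are $o(\mu^{-1/2})$ such segments. Each segment contains $O(1)$ of the points $z_A$, by \eqref{eq_cover} and the bound of $15$ ratings per short interval. Thus only $o(\mu^{-1/2})$ cells have $x_A<\rho$.

Every other cell has probability at least a positive constant times $\sqrt\mu$. So \eqref{eq_regular} gives $\sum_{A\in\mathcal A}|x_A-1|=o(\mu^{-1/2})$, and
\[
\sqrt\mu\;\#\mathcal A=\sqrt\mu\sum_{A\in\mathcal A}x_A+o(1)\longrightarrow\int_{z'}^{z''}\sqrt{\kappa(z)/12}\,dz .
\]
Substituting $v=\psi(\lambda_0z)=u(w)$ gives $\sqrt{\kappa(z)}\,dz=\sqrt{g''(v)}\,dv=\sqrt{\alpha(w)}\,dw$. With Step 1, this proves the theorem for compact wage intervals inside $(0,\bar w)$.

Finally, all utilities are at most $\psi(\lambda\bar z)$, which tends to $u(\bar w)$. By \eqref{eq_cover} and the bound per short interval, the number of ratings with utility within $\epsilon$ of $0$ or of $u(\bar w)$ is $O(1+\sqrt{\epsilon/\mu})$, uniformly in small $\epsilon$. Letting $\mu\to0$ and then $\epsilon\to0$ covers the endpoints and gives the limit of $\sqrt\mu\,N$.
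\end{proof}

\end{document}
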